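# A short proof that non-closed $F_\sigma$ and $G_\delta$ sets of reals can have only constant weak contractions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balka proved that there are a non-closed $F_\sigma$ set and a non-closed $G_\delta$ set of real numbers on which every weak contraction is constant. His proof uses balanced compact sets and generalized Hausdorff measures. We prove both statements at once, in about a page and from first principles, by one nested-interval argument. A small change gives examples whose only Lipschitz or Hölder self-maps are truncations.

## 1. Introduction

A map $f\colon X\to X$ of a metric space is a *weak contraction* if $d(f(x),f(x'))<d(x,x')$ whenever $x\ne x'$. Such a map is 1-Lipschitz and has at most one fixed point. Answering questions of Elekes, Balka proved the following.

**Theorem 1** (Balka [1, Theorems 6.1 and 6.2]). *There are a non-closed $F_\sigma$ set $F\subseteq\mathbb R$ and a non-closed $G_\delta$ set $G\subseteq\mathbb R$ such that every weak contraction $F\to F$ and every weak contraction $G\to G$ is constant.*

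### Previous work

Elekes [3] constructed a non-closed $G_\delta$ set of reals on which every self-map with Lipschitz constant less than 1 is constant. He did so by removing from $[0,1]$ the rational translates of a generic compact set. His results also show that no set as in Theorem 1 can be both $F_\sigma$ and $G_\delta$. Geschke [4] partitioned $\mathbb R$ into two sets on each of which every self-map with Lipschitz constant less than 1 is constant, by diagonalizing over continuous maps.

The only proof of Theorem 1 that I know is Balka's, which already includes a shortening due to Máthé. It occupies Sections 3–6 of [1] and has four stages.

1. Construct a "balanced" compact set $K$ by a Cantor scheme subject to five conditions.
2. Construct a gauge function $h$ whose Hausdorff measure satisfies $\mathcal H^h(K)=1$.
3. Prove that $\mathcal H^h(K\cap f(K))=0$ for every weak contraction $f\colon K\to\mathbb R$.
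4. Remove translates of pieces of $K$ from the line. In the $F_\sigma$ case, first pass to a $G_\delta$ hull using a regularity theorem for $\mathcal H^h$, and compare $\mathcal H^h$ with Lebesgue measure.

Balka and Máthé [2] extended stages 2 and 3 to generic compact sets.

### What is new

Section 2 is a complete proof of Theorem 1 that needs no balanced sets, gauge functions, Hausdorff measures, regularity theorem or Baire category. Its only real estimate is that an interval cannot be covered by finitely many intervals of smaller total length. It treats the two cases together: it gives $F\subseteq G$, both of full measure as in [1], such that the conclusion holds for *every* set between $F$ and $G$.

The saving comes from a change of construction. Both [1] and [3] remove translates of a single compact set or of its pieces, so they must first show that this set is rigid with respect to itself. Here each rational interval receives its own compact set, and different intervals are handled at different scales. At a scale belonging to an interval $I$, we steer a point into the set assigned to $I$. At every other scale, we are free to steer it away from the images of the other sets.

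Some ideas come from the earlier papers. Extending $f$ to the line and examining the preimages of the removed points is due to Elekes [3]. Favouring one location at each stage, and setting the fixed point aside, both have counterparts in [1]. The measure-theoretic results in stages 2 and 3, which are of independent interest, are neither used nor reproved.

Sections 3 and 4 are complements and are not needed for Theorem 1. Section 3 strengthens the theorem to any prescribed modulus of continuity. Section 4 gives an elementary replacement for the Cook continuum used in [1] in higher dimensions.

## 2. Proof of Theorem 1

A *rational interval* is an interval $(p,q)$ with $p<q$ rational. We write $\#P$ for the cardinality of a set $P$, and $d(x,P)$ for the distance from $x$ to $P$.

**Lemma.** *There are an $F_\sigma$ set $A$ and a Lebesgue null $G_\delta$ set $B$, with $A\subseteq B\subseteq \mathbb R$, such that*
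$$A\cap I\not\subseteq g(B\setminus I)\tag{1}$$
*for every rational interval $I$ and every 1-Lipschitz map $g\colon\mathbb R\to\mathbb R$.*

*Proof.* **The sets.** Let $I_1,I_2,\dots$ list the rational intervals, each infinitely often, and put $r_0=1$. Given $r_{n-1}$, choose a non-empty finite set $P_n\subseteq I_n$ that meets every subinterval of $I_n$ of length $r_{n-1}$. Then choose $r_n>0$ so small that
$$6r_n\cdot\#P_n<r_{n-1}\qquad\text{and}\qquad U_n:=\{x: d(x,P_n)<2r_n\}\subseteq I_n.\tag{2}$$
With $I$ ranging over the rational intervals, put
$$A=\bigcup_I\ \bigcap_{n:\,I_n=I}\{x: d(x,P_n)\le r_n\},\qquad\quad B=\bigcap_{m\ge1}\ \bigcup_{n\ge m}U_n .$$
Then $A$ is $F_\sigma$ and $B$ is $G_\delta$. We have $A\subseteq B$ because each $I$ is listed infinitely often. The set $B$ is null because $U_n$ has measure at most $4r_n\cdot\#P_n<r_{n-1}\le 6^{1-n}$.

**The missed point.** Fix $I$ and $g$, and let $m$ be the first index with $I_m=I$. We choose nested intervals $J_n=[y_n-r_n,\,y_n+r_n]\subseteq I$, for $n\ge m$, such that

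- **(a)** $y_n\in P_n$ if $I_n=I$;
- **(b)** $d(y_n,g(P_n))\ge 3r_n$ if $I_n\ne I$.

Start with any $y_m\in P_m$, so that $J_m\subseteq U_m\subseteq I$. For $n>m$, let $M$ be the middle half of $J_{n-1}$. It has length $r_{n-1}$, and any $y_n\in M$ gives $J_n\subseteq J_{n-1}$, since $r_n<r_{n-1}/2$. If $I_n=I$, then $M$ meets $P_n$, so we can satisfy (a). If $I_n\neq I$, the points violating (b) lie in $\#P_n$ intervals of length $6r_n$. By (2) these do not cover $M$, so we can satisfy (b).

Let $y\in\bigcap_{n\ge m}J_n$. By (a), $y\in A\cap I$. Now let $x\in B\setminus I$. Then $x\in U_n\subseteq I_n$ for some $n\ge m$, and $I_n\ne I$ because $x\notin I$. Since $g$ is 1-Lipschitz and $|y-y_n|\le r_n$, condition (b) gives
$$d(g(x),g(P_n))<2r_n\le d(y,g(P_n)).\tag{3}$$
Hence $g(x)\ne y$, which proves (1). ∎

*Proof of Theorem 1.* Put $F=\mathbb R\setminus B$, which is $F_\sigma$, and $G=\mathbb R\setminus A$, which is $G_\delta$. Let $X$ be any set with $F\subseteq X\subseteq G$. It is dense because $B$ is null, and $X\ne\mathbb R$ because $A\ne\emptyset$ by (1). So $X$ is not closed.

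Suppose that $f\colon X\to X$ is a non-constant weak contraction. It extends by continuity to a 1-Lipschitz map $g\colon\mathbb R\to\mathbb R$, whose range is a non-degenerate interval. Since $X$ is dense and $f$ has at most one fixed point, some $z\in X$ in the interior of this range has $g(z)\ne z$. A small enough rational interval $I\ni z$ then satisfies
$$I\subseteq g(\mathbb R)\qquad\text{and}\qquad g(I)\cap I=\emptyset .$$
Thus every $y\in A\cap I$ equals $g(x)$ for some $x\notin I$. As $y\notin X$ and $g(X)\subseteq X$, we have $x\notin X$, and so $x\in B$. Therefore $A\cap I\subseteq g(B\setminus I)$, contradicting (1). ∎

## 3. Lipschitz and Hölder maps

Call the nearest-point projection of $\mathbb R$ onto a non-empty closed interval a *truncation*. The interval may be unbounded or a single point, so the identity and the constants are truncations. A set $X\subseteq\mathbb R$ is mapped into itself by every truncation whose interval has its finite endpoints in $X$. So these 1-Lipschitz self-maps can never be excluded. We show that all other Lipschitz self-maps can.

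Let $\omega\colon[0,\infty)\to[0,\infty)$ be continuous and strictly increasing, with $\omega(0)=0$. Call $f$ *$\omega$-continuous* if there is a $\delta>0$ such that $|f(x)-f(x')|\le\omega(|x-x'|)$ whenever $|x-x'|<\delta$.

**Theorem 2.** *For every such $\omega$ there are an $F_\sigma$ set $F$ of full measure and a $G_\delta$ set $G$, with $F\subseteq G\subsetneq\mathbb R$, having the following property. If $F\subseteq X\subseteq G$, then every $\omega$-continuous map $f\colon X\to X$ is the restriction of a truncation.*

For $\omega(t)=1/\log(e+1/t)$, this covers all Lipschitz maps and all Hölder maps of every exponent simultaneously.

*Proof.* In the construction of the Lemma, take $r_n$ so small that also
$$2\bigl(r_n+\omega(2r_n)\bigr)\cdot\#P_n<r_{n-1}.$$
Define $A,B,F,G$ as before. The map $f$ is uniformly continuous, so it extends to a continuous $g\colon\mathbb R\to\mathbb R$, which is $\omega$-continuous with the same $\delta$.

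For all but finitely many rational intervals $I$, the first index $m$ with $I_m=I$ satisfies $2r_m<\delta$. For these $I$, the proof of (1) works with $r_n+\omega(2r_n)$ in place of $3r_n$ in (b). The new inequality makes this choice of $y_n$ possible, and (3) becomes
$$d(g(x),g(P_n))<\omega(2r_n)\le d(y,g(P_n)).$$

Let $V=\{z:g(z)\ne z\}$, an open set. Given $z\in V$, choose an open interval $J\ni z$ with $g(J)\cap J=\emptyset$. If $g$ were not constant on $J$, then $g(J)$ would contain infinitely many rational intervals $I$. Each is disjoint from $J$, so each would satisfy $A\cap I\subseteq g(B\setminus I)$, as in the proof of Theorem 1. This contradicts the previous paragraph.

Hence $g$ is constant on each component of $V$. A finite endpoint of a component is fixed by $g$, so it equals that constant. Therefore no component is bounded. Also $V\ne\mathbb R$, since a constant map has a fixed point. So $\mathbb R\setminus V$ is a non-empty closed interval, and $g$ is the projection onto it. ∎

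## 4. Higher dimensions

Elekes's question in [1] asks for the lowest Borel classes of $\mathbb R^n$ containing a non-closed set with only constant weak contractions. Such a set is never open, and for $n=1$ it is never both $F_\sigma$ and $G_\delta$ [3, Corollary 2.2 and Theorem 2.4]. So Theorem 1 settles the case $n=1$.

For $n\ge2$ there are examples that are both $F_\sigma$ and $G_\delta$. In [1], following Dobrowolski, this is deduced from Maćkowiak's planar Cook continuum. The following argument avoids that result. Its use of length comparison is familiar from constructions of arcs that are not attractors of iterated function systems; see [5].

**Proposition 3.** *There is a continuous $\varphi\colon[0,1]\to\mathbb R$ such that every weak contraction of $Y=\{(t,\varphi(t)):0<t<1\}$ is constant.*

The set $Y$ is an arc without its endpoints, so it is non-closed, $F_\sigma$ and $G_\delta$ in $\mathbb R^n$ for every $n\ge2$.

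*Proof.* Let $I,J\subseteq(0,1)$ be disjoint non-degenerate closed intervals with rational endpoints. Let $\mathcal U_{I,J}$ be the set of $\varphi\in C[0,1]$ such that, for some $k$ and some $\varepsilon>0$:

- $J$ is a union of $k$ closed intervals, over each of which the graph of $\varphi$ has diameter less than $\varepsilon$;
- the graph over $I$ contains $k+1$ points at mutual distances greater than $\varepsilon$.

This set is open in the supremum norm. For $\varphi\in\mathcal U_{I,J}$, the pigeonhole principle shows that no 1-Lipschitz image of the graph over $J$ contains the graph over $I$.

The set $\mathcal U_{I,J}$ is also dense. Approximate a given function by a piecewise linear one, and let $L$ be the length of its graph over $J$. Add a low, steep zigzag supported in $I$, so that the graph over $I$ contains finitely many disjoint closed segments of total length $L'>L$. For small $\varepsilon$, these segments contain at least $L'/\varepsilon$ points at mutual distances greater than $\varepsilon$. The graph over $J$ splits into $k=\lfloor L/\varepsilon\rfloor+1$ arcs shorter than $\varepsilon$, and $k+1\le L'/\varepsilon$ for small $\varepsilon$.

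By Baire's theorem, some $\varphi$ lies in every $\mathcal U_{I,J}$. A weak contraction of $Y$ induces on first coordinates a continuous map $u\colon(0,1)\to(0,1)$ with at most one fixed point. If $u(t)\ne t$, choose a closed interval $J\subseteq(0,1)$ with rational endpoints, with $t$ in its interior and $u(J)\cap J=\emptyset$. By the choice of $\varphi$, the interval $u(J)$ contains no $I$ as above, so it is a single point. Thus $u$ is locally constant except possibly at one point. Being continuous, it is constant. ∎
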